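\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\emb}{\hookrightarrow}

\begin{document}
\title[Wiener amalgam, Besov and Triebel--Lizorkin spaces]
{Inclusion relations between Wiener amalgam and Besov--Triebel--Lizorkin spaces for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $0<p,q,u,v\le\infty$ and $s\in\R$, we determine when the Wiener amalgam space $W^s_{p,q}$ contains, or is contained in, the Besov space $B_{u,v}$ or the Triebel--Lizorkin space $F_{u,v}$. Every critical case is covered, including that of $F_{\infty,v}$. This completes results of Guo, Wu, Yang and Zhao and of Lu. We also allow general weights in position and frequency that are essentially constant on dyadic annuli, and identify the norms of the four embeddings up to constants. This yields the exact logarithmic loss at each critical case where inclusion fails. The corresponding problem for modulation and Triebel--Lizorkin spaces is solved as a corollary.
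\end{abstract}

\maketitle

\section{INTRODUCTION}

The Wiener amalgam space $W^s_{p,q}$ consists of the distributions on $\R^n$ that lie locally in a weighted Fourier--Lebesgue space of exponent $q$ and whose local norms are $p$-summable. It belongs to the general family introduced by Feichtinger \cite{Fei}. It is adapted to a uniform partition of the frequency space, whereas the Besov spaces $B_{u,v}=B^0_{u,v}$ and the Triebel--Lizorkin spaces $F_{u,v}=F^0_{u,v}$ are adapted to a dyadic one. Passing between the two scales costs smoothness, and the cost is measured by
\begin{align*}
\alpha(u,q)&=0\vee n(1-1/u-1/q)\vee n(1/2-1/q),\\
\beta(u,q)&=0\wedge n(1-1/u-1/q)\wedge n(1/2-1/q).
\end{align*}
By lifting, nothing is lost in giving the dyadic space smoothness zero.

Cunanan, Kobayashi and Sugimoto \cite{CKS} compared $W^s_{p,q}$ with $L^p$ and $B_{p,q}$ for $1\le p,q\le\infty$, leaving several critical cases undecided. Guo, Wu, Yang and Zhao settled these cases and admitted all positive exponents. Their results on Besov spaces and on the local Hardy spaces $h_p=F_{p,2}$ read as follows.

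\medskip
\noindent\textbf{Theorem A} (cf. \cite{GWYZ}). Suppose that $0<p,q\le\infty$.
\begin{enumerate}
\item $W^s_{p,q}\subset B_{p,q}$ exactly when $s>\alpha(p,q)$, or $s=\alpha(p,q)$ and $p\le q$.
\item $B_{p,q}\subset W^s_{p,q}$ exactly when $s<\beta(p,q)$, or $s=\beta(p,q)$ and $q\le p$.
\end{enumerate}

\noindent\textbf{Theorem B} (cf. \cite{GWYZ}). Suppose that $0<p<\infty$ and $0<q\le\infty$.
\begin{enumerate}
\item $W^s_{p,q}\subset h_p$ exactly when $s>\alpha(p,q)$, or $s=\alpha(p,q)$ and $q\le p\vee2$.
\item $h_p\subset W^s_{p,q}$ exactly when $s<\beta(p,q)$, or $s=\beta(p,q)$ and $q\ge p\wedge2$.
\end{enumerate}
\medskip

In both theorems the exponents of the dyadic space are tied to those of the amalgam space. Lu \cite{Lu} studied independent exponents and obtained sharp conditions in the following situations:
\begin{itemize}
\item for $h_u$, and for the $L^u$-Sobolev spaces with $1\le u\le\infty$;
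\item for $B_{u,v}$ with $v=q$;
\item for $B_{u,v}$ with $u=p$, under additional restrictions on $(p,q,v)$;
\item for $F_{u,v}$ with $u=p\le1$, assuming also $q\le2$ when $F_{u,v}$ is the target.
\end{itemize}
These results do not cover general Besov spaces, general $F_{u,v}$ with $1<u\le\infty$, or embeddings into general $F_{u,v}$ with $u\le1$ and $q>2$. Our first two theorems remove all restrictions on the exponents.

\begin{theorem}\label{thmB}
Let $0<p,q,u,v\le\infty$ and $s\in\R$.
\begin{enumerate}
\item $W^s_{p,q}\subset B_{u,v}$ if and only if $p\le u$ and either $s>\alpha(u,q)$, or $s=\alpha(u,q)$ and $v\ge p\vee q$.
\item $B_{u,v}\subset W^s_{p,q}$ if and only if $u\le p$ and either $s<\beta(u,q)$, or $s=\beta(u,q)$ and $v\le p\wedge q$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmF}
Let $0<p,q,u,v\le\infty$ and $s\in\R$.
\begin{enumerate}
\item $W^s_{p,q}\subset F_{u,v}$ if and only if $p\le u$ and one of the following holds:
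\begin{enumerate}
\item $s>\alpha(u,q)$;
\item $s=\alpha(u,q)=0$ and $q\le v$;
\item $s=\alpha(u,q)>0$ and $q\le u$.
\end{enumerate}
\item $F_{u,v}\subset W^s_{p,q}$ if and only if $u\le p$ and one of the following holds:
\begin{enumerate}
\item $s<\beta(u,q)$;
\item $s=\beta(u,q)=0$ and $v\le q$;
\item $s=\beta(u,q)<0$ and $u\le q$.
\end{enumerate}
\end{enumerate}
\end{theorem}

When a critical inclusion fails, one wants to know by how much. We answer this by replacing $\la\xi\ra^s$ with a general weight. A measurable function $\omega:\R^{2n}\to(0,\infty)$ is called \emph{admissible} if there are $C_0,\kappa>0$ such that
\begin{equation}\label{adm}
\omega(x,\xi)\le C_0\,\omega(y,\eta)\,\la x-y\ra^{\kappa}
\Big(\frac{\la\xi\ra}{\la\eta\ra}\vee\frac{\la\eta\ra}{\la\xi\ra}\Big)^{\kappa}
\qquad (x,y,\xi,\eta\in\R^n).
\end{equation}
The associated amalgam space is denoted by $W^\omega_{p,q}$. For $m\in\Z^n$ and $j\in\N=\{0,1,\dots\}$, and with $e_1=(1,0,\dots,0)$, put
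\[
\omega_{m,j}=\omega(m,2^je_1),\qquad
\lambda_{m,j}=2^{j\alpha(u,q)}/\omega_{m,j},\qquad
\mu_{m,j}=2^{-j\beta(u,q)}\omega_{m,j}.
\]
Define $r(a,b)\in(0,\infty]$ by $1/r(a,b)=0\vee(1/b-1/a)$. In a mixed norm such as $\ell^p_m\ell^q_j$, the norm written on the right is taken first. We write $\|\lambda\|_{Y\to Z}$ for the norm of multiplication by $\lambda$, and $\|Y\emb Z\|$ for the norm of the inclusion map, which is $\infty$ if the inclusion fails.

\begin{theorem}\label{thmBw}
Let $0<p,q,u,v\le\infty$ and let $\omega$ be admissible. Then
\[
\|W^\omega_{p,q}\emb B_{u,v}\|\sim\|\lambda\|_{\ell^p_m\ell^q_j\to\ell^v_j\ell^u_m},\qquad
\|B_{u,v}\emb W^\omega_{p,q}\|\sim\|\mu\|_{\ell^v_j\ell^u_m\to\ell^p_m\ell^q_j}.
\]
If $\omega$ does not depend on $x$, then
\begin{enumerate}
\item $W^\omega_{p,q}\subset B_{u,v}$ if and only if $p\le u$ and $\{\lambda_{0,j}\}_j\in\ell^{r(p\vee q,\,v)}$;
\item $B_{u,v}\subset W^\omega_{p,q}$ if and only if $u\le p$ and $\{\mu_{0,j}\}_j\in\ell^{r(v,\,p\wedge q)}$.
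\end{enumerate}
\end{theorem}

For Triebel--Lizorkin spaces the answer is explicit for every admissible weight. Set
\[
\sigma=\begin{cases}u,& u>2\text{ and }\frac1u+\frac1q<1,\\ v\wedge2,&\text{otherwise},\end{cases}
\qquad
\tau=\begin{cases}u,& u<2\text{ and }\frac1u+\frac1q>1,\\ v\vee2,&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{thmFw}
Let $0<p,q,u,v\le\infty$ and let $\omega$ be admissible. Then
\[
\|W^\omega_{p,q}\emb F_{u,v}\|\sim\|\lambda\|_{\ell^{r(p,u)}_m\ell^{r(q,\sigma)}_j},\qquad
\|F_{u,v}\emb W^\omega_{p,q}\|\sim\|\mu\|_{\ell^{r(u,p)}_m\ell^{r(\tau,q)}_j}.
\]
\end{theorem}

\begin{remark}
Theorem A is the case $(u,v)=(p,q)$ of Theorem \ref{thmB}, and Theorem B is the case $(u,v)=(p,2)$, $p<\infty$, of Theorem \ref{thmF}. We point out three further consequences.

(i) If $2<u<\infty$ and $u'<q\le u$, the target $L^u$ in the critical embedding of Theorem B may be reduced to $F_{u,v}$ for every $v>0$.

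(ii) If $1<q\le\infty$, then $W^{n(1-1/q)}_{\infty,q}$ lies in every $F_{\infty,v}$, and in particular in $\mathrm{bmo}=F_{\infty,2}$. It does not lie in $L^\infty$, by \cite{CKS}.

(iii) If $u\le2<q$, then $W^{n(1/2-1/q)}_{u,q}$ lies in $B_{u,q}$ but in no $F_{u,v}$, not even in $F_{u,\infty}$. If $q<2\le u$, it contains $B_{u,q}$ but no $F_{u,v}$, however small $v$ is.
\end{remark}

\begin{remark}
Localization, and testing on modulated bumps, dilated bumps and sums with random signs, are already used in \cite{GWYZ,Lu}. To reach (iii) we use a family of trigonometric polynomials whose Fourier coefficients are spread over a full dyadic block, but which are concentrated on sets of any prescribed density (Lemma \ref{poly}). Polynomials at different frequencies are then translated independently. Random sparse sets at many scales were used earlier by Christ and Seeger \cite{CS} to obtain necessary conditions for $L^u(\ell^v)$ estimates.

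Bourdaud \cite{Bou} characterized the scale-critical inequalities $\|\la\cdot\ra^s\widehat f\|_{L^q}\lesssim\|f\|_{F_{u,v}}$ on $\R^n$. For $u\le2$ and $1/u+1/q\ge1$, his conditions agree with the critical conditions in Theorem \ref{thmF}(2), whose sufficiency in this range also follows from his theorem and \cite[Proposition 3.4]{GWYZ}. We use Jawerth's embedding there in the same way as he does.
\end{remark}

Theorems \ref{thmBw} and \ref{thmFw} give the exact logarithmic corrections.

\begin{corollary}[Logarithmic weights]\label{corlog}
Let $\omega(x,\xi)=\la\xi\ra^s(\log(e+|\xi|))^\gamma$. In each statement below, assume that the inclusion in question fails for $\gamma=0$.
\begin{enumerate}
\item Let $p\le u$ and $s=\alpha(u,q)$. Then $W^\omega_{p,q}\subset B_{u,v}$ if and only if $\gamma>1/v-1/(p\vee q)$, and $W^\omega_{p,q}\subset F_{u,v}$ if and only if $\gamma>1/\sigma-1/q$.
\item Let $u\le p$ and $s=\beta(u,q)$. Then $B_{u,v}\subset W^\omega_{p,q}$ if and only if $\gamma<1/v-1/(p\wedge q)$, and $F_{u,v}\subset W^\omega_{p,q}$ if and only if $\gamma<1/\tau-1/q$.
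\end{enumerate}
\end{corollary}

Our last result concerns the modulation spaces $M^s_{p,q}$. For $p=u<\infty$, the case $v=2$ is in \cite{KMT,KS} and the case $u\le1$ is in \cite{GWZ}. See also \cite{Lu2} for sharp embeddings with independent exponents.

\begin{corollary}[Modulation spaces]\label{cormod}
Theorem \ref{thmF} remains true if $W^s_{p,q}$ is replaced by $M^s_{p,q}$ and $\alpha,\beta$ are replaced by
\begin{align*}
\widetilde\alpha(u,q)&=0\vee n(1-1/u-1/q)\vee n(1/u-1/q),\\
\widetilde\beta(u,q)&=0\wedge n(1-1/u-1/q)\wedge n(1/u-1/q).
\end{align*}
\end{corollary}

Section 2 contains the definitions and the results quoted from the literature. In Section 3 we prove estimates for a single dyadic block and construct the test functions. Besov spaces are treated in Section 4, Triebel--Lizorkin spaces in Section 5, and modulation spaces in Section 6.

\section{PRELIMINARIES}

We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. Constants may depend on $n$, the exponents, the auxiliary functions fixed below, and $C_0,\kappa$ in \eqref{adm}. The letter $L$ denotes a number that can be taken arbitrarily large, at the cost of the constant. We put $\la x\ra=(1+|x|^2)^{1/2}$ and $Q_m=m+[0,1)^n$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, and the \emph{spectrum} of $f$ is the support of $\widehat f$. For a trigonometric polynomial $P$, the symbol $\widehat P$ denotes its sequence of coefficients.

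Let $T_xf=f(\cdot-x)$, $M_\xi f(y)=e^{2\pi i\xi\cdot y}f(y)$ and $V_\phi f(x,\xi)=\la f,M_\xi T_x\phi\ra$.

\begin{definition}
Let $0<p,q\le\infty$, let $\omega$ be admissible and let $0\ne\phi\in\Sch$. The spaces $W^\omega_{p,q}$ and $M^s_{p,q}$ are the subspaces of $\Sch'$ defined by the quasi-norms
\[
\|f\|_{W^\omega_{p,q}}=\big\|\|\omega V_\phi f\|_{L^q_\xi}\big\|_{L^p_x},\qquad
\|f\|_{M^s_{p,q}}=\big\|\la\xi\ra^s\|V_\phi f\|_{L^p_x}\big\|_{L^q_\xi}.
\]
For $\omega=\la\xi\ra^s$ we write $W^s_{p,q}$.
\end{definition}

Put $\Lambda=\frac12\Z^n$. From now on $\phi$ is fixed so that $\widehat\phi\in C_c^\infty((-\frac12,\frac12)^n)$ and $\sum_{k\in\Lambda}|\widehat\phi(\cdot-k)|^2=1$. Then $\{M_kT_m\phi\}$ is a Parseval frame, and
\begin{equation}\label{frame}
f=\sum_{m\in\Z^n}\sum_{k\in\Lambda}V_\phi f(m,k)M_kT_m\phi\qquad\text{in }\Sch'.
\end{equation}
Admissible weights are polynomially moderate. Since $|V_\phi f(x,\xi)|=|V_{\widehat\phi}\widehat f(\xi,-x)|$, the space $W^\omega_{p,q}$ is the Fourier image of a weighted modulation space. The next lemma is therefore part of the Gabor theory of those spaces.

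\begin{lemma}[see \cite{GS,Toft}]\label{gabor}
The spaces $W^\omega_{p,q}$ and $M^s_{p,q}$ are quasi-Banach spaces continuously embedded in $\Sch'$. They increase with $p$, and different windows give equivalent quasi-norms. For all $f\in\Sch'$,
\[
\|f\|_{W^\omega_{p,q}}\sim\|\omega(m,k)V_\phi f(m,k)\|_{\ell^p_m(\Z^n)\ell^q_k(\Lambda)}.
\]
\end{lemma}

We group the coefficients dyadically by setting
\[
D_j=\{k\in\Lambda:2^j\le\la k\ra<2^{j+1}\},\qquad
a_{m,j}=a_{m,j}(f)=\|V_\phi f(m,\cdot)\|_{\ell^q(D_j)}.
\]
Then $\#D_j\lesssim2^{jn}$, and \eqref{adm} gives
\begin{equation}\label{disc}
\|f\|_{W^\omega_{p,q}}\sim\|\omega_{m,j}a_{m,j}\|_{\ell^p_m\ell^q_j}.
\end{equation}

Let $\varphi$ be smooth, equal to $1$ for $|\xi|\le4/3$, and supported in $|\xi|<3/2$. Put $\psi_0=\varphi$ and $\psi_j=\varphi(2^{-j}\cdot)-\varphi(2^{1-j}\cdot)$ for $j\ge1$. Let $\Delta_j$ be the Fourier multiplier with symbol $\psi_j$. Note that
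\begin{equation}\label{plateau}
\psi_i=\delta_{ij}\quad\text{on }B(2^je_1,2^{j-2})\qquad(i,j\in\N).
\end{equation}
We fix $j_0=j_0(n)$ such that $\psi_j\widehat\phi(\cdot-k)=0$ whenever $k\in D_i$ and $|i-j|>j_0$.

For a sequence of functions $\{h_j\}_{j\in\N}$, let $\|\{h_j\}\|_{X_m}=\|\{h_j\}\|_{L^u(Q_m;\ell^v)}$ if $u<\infty$ or $u=v=\infty$. If $v<u=\infty$, let
\[
\|\{h_j\}\|_{X_m}=\sup_{J\ge0}\sup_{Q}\Big(\frac1{|Q|}\int_Q\sum_{j\ge J}|h_j|^v\Big)^{1/v},
\]
where $Q$ runs over the dyadic subcubes of $Q_m$ of side $2^{-J}$. In all cases $\|\cdot\|_{X_m}\le\|\cdot\|_{L^u(Q_m;\ell^v)}$.

\begin{definition}
For $0<u,v\le\infty$, the Besov and Triebel--Lizorkin spaces are the subspaces of $\Sch'$ defined by
\[
\|f\|_{B^s_{u,v}}=\big\|2^{js}\|\Delta_jf\|_{L^u}\big\|_{\ell^v_j},\qquad
\|f\|_{F_{u,v}}=\big\|\|\{\Delta_jf\}\|_{X_m}\big\|_{\ell^u_m}.
\]
\end{definition}

For $u<\infty$ the second quantity is $\|\{\Delta_jf\}\|_{L^u(\R^n;\ell^v)}$. For $u=\infty$ it defines the Frazier--Jawerth space. The spaces $F_{u,v}$ increase with $v$, also when $u=\infty$; see \cite{FJ,Tri4}. By the closed graph theorem, any inclusion between the spaces above is continuous.

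The Jawerth--Franke theorem \cite{Jaw,Fra,Vyb} states that, for $0<t,u<\infty$ and $0<v\le\infty$,
\[
B^{n(1/t-1/u)}_{t,u}\subset F_{u,v}\quad\text{if }t<u,\qquad
F_{u,v}\subset B^{n(1/t-1/u)}_{t,u}\quad\text{if }t>u.
\]
We need it in the following form.

\begin{lemma}\label{JF}
Let $0<t,u<\infty$ and $0<v\le\infty$. Suppose that $h_j\in\Sch$ has spectrum in $B(0,C2^j)$ for $j\in\N$, and put $H=\|2^{jn(1/t-1/u)}\|h_j\|_{L^t}\|_{\ell^u_j}$. Then
\[
\|\{h_j\}\|_{L^u(\ell^v)}\lesssim H\quad\text{if }t<u,\qquad
H\lesssim\|\{h_j\}\|_{L^u(\ell^v)}\quad\text{if }t>u.
\]
\end{lemma}

\begin{proof}
Choose $d\in\N$ with $2^{d-2}\ge C$, and let $f=\sum_{j\le J}M_{2^{j+d}e_1}h_j$. By \eqref{plateau}, $|\Delta_{j+d}f|=|h_j|$ for $0\le j\le J$, and the other dyadic pieces of $f$ vanish. Apply the theorem to $f$ and let $J\to\infty$.
\end{proof}

We close with some elementary facts about sequences. By H\"older's inequality and its converse, the multipliers from $\ell^a$ to $\ell^b$ form the space $\ell^{r(a,b)}$. Using this in each variable gives
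\begin{equation}\label{holder}
\|\lambda\|_{\ell^a_m\ell^b_j\to\ell^c_m\ell^d_j}=\|\lambda\|_{\ell^{r(a,c)}_m\ell^{r(b,d)}_j}.
\end{equation}
All multiplier norms can be computed on finitely supported nonnegative sequences.

Each quasi-norm in this paper has a subadditive power $\|\cdot\|^\theta$ with $\theta>0$. Since $L$ is arbitrary, it follows that
\begin{equation}\label{sum}
\|H_l\|\lesssim\la m-l\ra^{-L}b_l\ \ (l\in\Z^n)
\quad\Longrightarrow\quad
\Big\|\sum_lH_l\Big\|\lesssim\sum_l\la m-l\ra^{-L}b_l.
\end{equation}
For the same reason, when $L$ is large, convolution with $\la\cdot\ra^{-L}$ is bounded on $\ell^t(\Z^n)$, and the map
\begin{equation}\label{star}
b\mapsto b^*,\qquad b^*_{m,j}=\sum_{l\in\Z^n}\sum_{|i-j|\le j_0}\la m-l\ra^{-L}b_{l,i},
\end{equation}
is bounded on the mixed sequence spaces that occur below.

\section{Local estimates and test functions}

Fix $g\in\Sch$ with spectrum in $B(0,1/8)$ and with $|g|\ge1$ on $Q_0$. Put $\chi=\la\cdot\ra^{2n}\overline\phi$. This Schwartz function has compact spectrum because $\la x\ra^{2n}$ is a polynomial. We write $\phi_m,g_m,\chi_m$ for the translates by $m\in\Z^n$.

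Our first lemma compares $a_{m,j}$ with the size of $\Delta_jf$ near $m$.

\begin{lemma}\label{block}
Let $0<q,t\le\infty$ and $f\in\Sch'$. Then
\begin{align}
\|g_m\Delta_jf\|_{L^t}&\lesssim2^{j\alpha(t,q)}a^*_{m,j},\label{block1}\\
2^{j\beta(t,q)}a_{m,j}&\lesssim\sum_{|i-j|\le j_0}\|\chi_m\Delta_if\|_{L^t}.\label{block2}
\end{align}
\end{lemma}

\begin{proof}
Let $U_{l,j}(x)=\sum_{k\in D_j}V_\phi f(l,k)e^{2\pi ik\cdot x}$, which is $2\Z^n$-periodic. By \eqref{frame},
\[
\Delta_jf=\sum_{l}\sum_{|i-j|\le j_0}\Delta_j(\phi_lU_{l,i}).
\]
The series converges locally uniformly, since $V_\phi f$ grows at most polynomially. Put $t_1=t\vee2$, so that $\alpha(t,q)=0\vee n(1/t_1'-1/q)$. The Hausdorff--Young and H\"older inequalities give
\[
\|U_{l,i}\|_{L^{t_1}([0,2]^n)}\lesssim\|V_\phi f(l,\cdot)\|_{\ell^{t_1'}(D_i)}\lesssim2^{i\alpha(t,q)}a_{l,i}.
\]
The kernels of the $\Delta_j$ are uniformly bounded in $L^1(\la x\ra^Ldx)$. With $1/t_2=1/t-1/t_1$, the inequalities of H\"older and Young therefore yield
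\begin{align*}
\|g_m\Delta_j(\phi_lU_{l,i})\|_{L^t}
&\le\|g_m\la\cdot-l\ra^{-L}\|_{L^{t_2}}\|\la\cdot-l\ra^L\Delta_j(\phi_lU_{l,i})\|_{L^{t_1}}\\
&\lesssim\la m-l\ra^{-L}\|\la\cdot-l\ra^L\phi_lU_{l,i}\|_{L^{t_1}}\\
&\lesssim\la m-l\ra^{-L}2^{i\alpha(t,q)}a_{l,i}.
\end{align*}
Now \eqref{block1} follows from \eqref{sum}.

For \eqref{block2}, put $h_i=\overline{\phi_m}\Delta_if$. Then $V_\phi f(m,k)=\sum_{|i-j|\le j_0}\widehat{h_i}(k)$ for $k\in D_j$. Suppose first that $t\ge1$, and now put $t_1=t\wedge2$. The numbers $2^{-n}\widehat{h_i}(k)$, $k\in\Lambda$, are the Fourier coefficients of $\sum_lh_i(\cdot+2l)$. By Hausdorff--Young,
\[
\|\widehat{h_i}\|_{\ell^{t_1'}(\Lambda)}\lesssim\sum_l\|h_i\|_{L^{t_1}(Q_l)}
\lesssim\|\la\cdot-m\ra^{2n}h_i\|_{L^t}=\|\chi_m\Delta_if\|_{L^t}.
\]
Since $-\beta(t,q)=0\vee n(1/q-1/t_1')$, H\"older's inequality on $D_j$ gives \eqref{block2}.

If $t<1$, then $\beta(t,q)=\beta(1,q)-n(1/t-1)$. The function $\chi_m\Delta_if$ has spectrum in $B(0,C2^i)$, so Nikol'skij's inequality \cite[1.3.2]{Tri1} gives
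\[
\|\chi_m\Delta_if\|_{L^1}\lesssim2^{in(1/t-1)}\|\chi_m\Delta_if\|_{L^t}.
\]
This reduces \eqref{block2} to the case $t=1$.
\end{proof}

We turn to the test functions. Fix $\nu\in\N$ with $2^\nu\ge8n$, and put
\[
N_j=1\vee2^{j-\nu},\qquad\Gamma_j=2^je_1+\{k\in\Z^n:|k|_\infty<N_j\}.
\]
Then $N_j\sim2^j$ and $n(N_j-1)\le2^{j-3}$, and the sets $\Gamma_j$ are disjoint. Let $\mathcal P_j$ be the space of trigonometric polynomials with frequencies in $\Gamma_j$. By \eqref{plateau},
\begin{equation}\label{piece}
\Delta_i(g_mP)=\delta_{ij}\,g_mP\qquad(P\in\mathcal P_j).
\end{equation}

\begin{proposition}[Transference]\label{trans}
Let $P_{m,j}\in\mathcal P_j$, with only finitely many nonzero. For signs $\varepsilon_{m,j}=\pm1$, put $f_\varepsilon=\sum_{m,j}\varepsilon_{m,j}g_mP_{m,j}$. Then
\begin{align}
\max_\varepsilon\|f_\varepsilon\|_{W^\omega_{p,q}}&\sim\big\|\omega_{m,j}\|\widehat{P_{m,j}}\|_{\ell^q}\big\|_{\ell^p_m\ell^q_j},\label{tW}\\
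\max_\varepsilon\|f_\varepsilon\|_{F_{u,v}}&\sim\big\|\|\{P_{m,j}\}_j\|_{X_0}\big\|_{\ell^u_m},\label{tF}\\
\max_\varepsilon\|f_\varepsilon\|_{B_{u,v}}&\sim\big\|\|P_{m,j}\|_{L^u(Q_0)}\big\|_{\ell^v_j\ell^u_m}.\label{tB}
\end{align}
\end{proposition}

\begin{proof}
We begin with a general observation. Let $\|\cdot\|_{(l)}$, $l\in\Z^n$, be quasi-seminorms with a common subadditive power. Suppose that finitely many functions $f_m$ satisfy
\begin{equation}\label{loc}
\|f_m\|_{(l)}\lesssim\la l-m\ra^{-L}b_m,\qquad\|f_m\|_{(m)}\gtrsim b_m.
\end{equation}
Then, for $0<t\le\infty$,
\begin{equation}\label{signs}
\max_{\delta_m=\pm1}\bigg\|\Big\|\sum_m\delta_mf_m\Big\|_{(l)}\bigg\|_{\ell^t_l}\sim\|b\|_{\ell^t}.
\end{equation}
The upper bound follows from \eqref{sum}. For the lower bound, note that reversing $\delta_l$ changes the sum by $\pm2f_l$. Hence, for each $l$, at least half of all choices of signs satisfy $\|\sum_m\delta_mf_m\|_{(l)}\gtrsim b_l$. This suffices if $t=\infty$. If $t<\infty$, take $t$-th powers, average over the signs and sum in $l$.

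Now fix $\varepsilon$ and put $f_m=g_m\sum_j\varepsilon_{m,j}P_{m,j}$. For \eqref{tW} we use $g$ as the window and take
\[
\|f\|_{(l)}=\big\|\|\omega V_gf\|_{L^q_\xi}\big\|_{L^p_x(Q_l)},\qquad
b_m=\big\|\omega_{m,j}\|\widehat{P_{m,j}}\|_{\ell^q}\big\|_{\ell^q_j}.
\]
The function $V_gg$ is Schwartz, is nonzero near $(0,0)$, and vanishes for $|\xi|\ge1/4$. Thus, for finite sums and arbitrary points $m(k)$,
\begin{equation}\label{disj}
\Big|V_g\Big(\sum_{k\in\Z^n}c_kM_kT_{m(k)}g\Big)(x,\xi)\Big|=\sum_k|c_k|\,|V_gg(x-m(k),\xi-k)|,
\end{equation}
and the terms on the right have disjoint supports in $\xi$. Taking $m(k)=m$ and using \eqref{adm}, we obtain \eqref{loc}. Since $b_m$ does not depend on $\varepsilon$, \eqref{signs} gives \eqref{tW}.

For \eqref{tF}, take $\|f\|_{(l)}=\|\{\Delta_jf\}\|_{X_l}$ and $b_m=\|\{P_{m,j}\}_j\|_{X_0}$. Here \eqref{loc} follows from \eqref{piece}, periodicity, and the bounds on $g$. For \eqref{tB}, apply \eqref{signs} separately for each $j$ to the functions $g_mP_{m,j}$ and the quasi-norms of $L^u(Q_l)$. The signs for different $j$ can be chosen independently.
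\end{proof}

Besides the monomials $E_j(x)=e^{2\pi i2^jx_1}\in\mathcal P_j$, we use one family of polynomials. Its parameter $R$ controls the density $R^{-n}$ of the set on which the polynomial is large.

\begin{lemma}\label{poly}
For $j\in\N$ and every power of two $R$ with $1\le R\le N_j$, there is $\Pi_{j,R}\in\mathcal P_j$ with the following properties, uniformly in $j$ and $R$.
\begin{enumerate}
\item $\|\widehat{\Pi_{j,R}}\|_{\ell^q}\sim2^{jn(1/q-1/2)}R^{-n/2}$ for $0<q\le\infty$.
\item $\|\Pi_{j,R}\|_{L^t(Q_0)}\sim R^{-n/t}$ for $0<t\le\infty$. Moreover, for some $c>0$,
\[
|\{x\in Q_0:|\Pi_{j,R}(x)|\ge c\}|\ge cR^{-n}.
\]
\item If $0<t<\infty$ and $Q$ is a translate of $[0,2^{-J})^n$ with $0\le J\le j$, then
\[
\frac1{|Q|}\int_Q|\Pi_{j,R}|^t\lesssim R^{-n}+2^{(J-j)n}.
\]
\item $|\Pi_{j,N_j}|\gtrsim1$ on $[0,2^{-j})^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=N_j/R$. A tensor product of Rudin--Shapiro polynomials \cite{Rud} provides signs $\epsilon_k$ such that
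\[
S_M(x)=M^{-n/2}\sum_{k\in\{0,\dots,M-1\}^n}\epsilon_ke^{2\pi ik\cdot x}
\qquad\text{satisfies}\qquad|S_M|\le2^{n/2}.
\]
Choose $\eta\in C_c^\infty((-1,1)^n)$ with $0\le\eta\le1$ and $\eta=1$ on $[-\frac12,\frac12]^n$. Define
\[
K_R(x)=R^{-n}\sum_{l\in\Z^n}\eta(l/R)e^{2\pi il\cdot x},\qquad
\Pi_{j,R}(x)=E_j(x)S_M(x)K_R(Mx).
\]
The frequencies $k+Ml$ in $S_M(x)K_R(Mx)$ are distinct and satisfy $|k+Ml|_\infty<N_j$. Therefore $\Pi_{j,R}\in\mathcal P_j$ and
\[
\|\widehat{\Pi_{j,R}}\|_{\ell^q}\sim M^{n/q-n/2}R^{n/q-n}=N_j^{n(1/q-1/2)}R^{-n/2},
\]
which is (1).

Poisson summation gives $|K_R(x)|\lesssim\la R\operatorname{dist}(x,\Z^n)\ra^{-L}$. Hence $|\Pi_{j,R}|\lesssim1$, and the integral of $|\Pi_{j,R}|^t$ over any translate of $[0,1/M)^n$ is $\lesssim(MR)^{-n}\sim2^{-jn}$. The cube $Q$ is either a disjoint union of such translates or a subset of one. Its average is $\lesssim R^{-n}$ in the first case and $\lesssim2^{(J-j)n}$ in the second. This proves (3) and the upper bounds in (2).

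By Parseval's identity, (1), and the upper bounds for $t=1$ and $t=\infty$,
\[
R^{-n}\lesssim\int_{Q_0}|\Pi_{j,R}|^2\lesssim cR^{-n}+|\{x\in Q_0:|\Pi_{j,R}(x)|\ge c\}|
\]
for every $c>0$, with constants independent of $c$. Taking $c$ small proves the rest of (2).

Finally, let $R=N_j$, so that $|S_M|=1$. If $x\in[0,2^{-j})^n$ and $|l|_\infty<N_j$, then $|l\cdot x|\le1/8$. Thus $\operatorname{Re}K_R(x)\gtrsim R^{-n}\sum_l\eta(l/R)\gtrsim1$, which is (4).
\end{proof}

\section{Inclusion relations between $W^\omega_{p,q}$ and $B_{u,v}$}

Here we prove Theorems \ref{thmBw} and \ref{thmB}. In the rest of the paper, $\alpha$ and $\beta$ without arguments stand for $\alpha(u,q)$ and $\beta(u,q)$.

\subsection{Sufficiency}
For any measurable $h$,
\[
\|h\|_{L^u}\le\big\|\|g_mh\|_{L^u}\big\|_{\ell^u_m},\qquad
\big\|\|\chi_mh\|_{L^u}\big\|_{\ell^u_m}\lesssim\|h\|_{L^u}.
\]
Lemma \ref{block} with $t=u$ and the boundedness of \eqref{star} therefore give
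\[
\|f\|_{B_{u,v}}\lesssim\|2^{j\alpha}a_{m,j}\|_{\ell^v_j\ell^u_m},\qquad
\|2^{j\beta}a_{m,j}\|_{\ell^v_j\ell^u_m}\lesssim\|f\|_{B_{u,v}}.
\]
By the definitions of $\lambda$ and $\mu$,
\begin{equation}\label{factor}
2^{j\alpha}a_{m,j}=\lambda_{m,j}\,(\omega_{m,j}a_{m,j}),\qquad
\omega_{m,j}a_{m,j}=\mu_{m,j}\,(2^{j\beta}a_{m,j}).
\end{equation}
Together with \eqref{disc}, this proves both upper bounds for the embedding norms in Theorem \ref{thmBw}.

\subsection{Necessity}
For $P=E_j$, $\Pi_{j,N_j}$ and $\Pi_{j,1}$, Lemma \ref{poly} shows that $\|P\|_{L^u(Q_0)}/\|\widehat P\|_{\ell^q}$ is comparable to
\[
1,\qquad2^{jn(1-1/u-1/q)},\qquad2^{jn(1/2-1/q)},
\]
respectively. Selecting the largest and the smallest ratio and normalizing, we find $P_j^\pm\in\mathcal P_j$ with
\[
\|\widehat{P_j^\pm}\|_{\ell^q}=1,\qquad\|P_j^+\|_{L^u(Q_0)}\sim2^{j\alpha},\qquad\|P_j^-\|_{L^u(Q_0)}\sim2^{j\beta}.
\]
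Let $b\ge0$ be finitely supported. Applying \eqref{tW} and \eqref{tB} to $P_{m,j}=b_{m,j}\omega_{m,j}^{-1}P_j^+$ gives
\[
\|\lambda b\|_{\ell^v_j\ell^u_m}\lesssim\|W^\omega_{p,q}\emb B_{u,v}\|\,\|b\|_{\ell^p_m\ell^q_j}.
\]
Applying them to $P_{m,j}=b_{m,j}2^{-j\beta}P_j^-$ gives
\[
\|\mu b\|_{\ell^p_m\ell^q_j}\lesssim\|B_{u,v}\emb W^\omega_{p,q}\|\,\|b\|_{\ell^v_j\ell^u_m}.
\]
The two norm equivalences in Theorem \ref{thmBw} are proved.

\subsection{Frequency weights}
Suppose that $\omega$ does not depend on $x$. Minkowski's inequality gives
\begin{align*}
\ell^p_m\ell^q_j\subset\ell^p_m\ell^{p\vee q}_j\subset\ell^{p\vee q}_j\ell^p_m\subset\ell^{p\vee q}_j\ell^u_m&\qquad\text{if }p\le u,\\
\ell^{p\wedge q}_j\ell^u_m\subset\ell^{p\wedge q}_j\ell^p_m\subset\ell^p_m\ell^{p\wedge q}_j\subset\ell^p_m\ell^q_j&\qquad\text{if }u\le p.
\end{align*}
By H\"older's inequality in $j$, the conditions in (1) and (2) of Theorem \ref{thmBw} are sufficient.

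Conversely, suppose that $\lambda$ multiplies $\ell^p_m\ell^q_j$ into $\ell^v_j\ell^u_m$. Testing on sequences supported in the three sets
\begin{equation}\label{three}
\{j=0\},\qquad\{m=0\},\qquad\{m=je_1\}
\end{equation}
gives, in turn, $p\le u$, $\{\lambda_{0,j}\}\in\ell^{r(q,v)}$ and $\{\lambda_{0,j}\}\in\ell^{r(p,v)}$. For $\mu$, the same tests give $u\le p$ and $\{\mu_{0,j}\}\in\ell^{r(v,q)}\cap\ell^{r(v,p)}$. This completes the proof of Theorem \ref{thmBw}.

Theorem \ref{thmB} is the case $\lambda_{0,j}\sim2^{j(\alpha-s)}$, $\mu_{0,j}\sim2^{j(s-\beta)}$. Indeed, $\{2^{j\delta}\}_j\in\ell^r$ exactly when $\delta<0$, or $\delta=0$ and $r=\infty$. \qed

\begin{remark}
The criterion is also explicit for admissible weights $\omega=\rho(x)\la\xi\ra^s$. The inclusion $W^\omega_{p,q}\subset B_{u,v}$ holds exactly when
\[
s>\alpha,\ \ 1/\rho\in\ell^{r(p,u)}(\Z^n),\qquad\text{or}\qquad
s=\alpha,\ \ q\le v,\ \ 1/\rho\in\ell^{r(p,u\wedge v)}(\Z^n).
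\]
The reverse inclusion holds exactly when
\[
s<\beta,\ \ \rho\in\ell^{r(u,p)}(\Z^n),\qquad\text{or}\qquad
s=\beta,\ \ v\le q,\ \ \rho\in\ell^{r(u\vee v,p)}(\Z^n).
\]
Necessity follows from the tests \eqref{three}. For sufficiency at noncritical $s$, apply H\"older's inequality for each $j$ and sum a geometric series. At critical $s$, use \eqref{holder} and $\ell^{u\wedge v}_m\ell^v_j\subset\ell^v_j\ell^u_m\subset\ell^{u\vee v}_m\ell^v_j$.
\end{remark}

\section{Inclusion relations between $W^\omega_{p,q}$ and $F_{u,v}$}

We now prove Theorems \ref{thmFw} and \ref{thmF}. The pairs $(u,q)$ fall into three disjoint classes for each direction of inclusion:
\[
\begin{array}{llll}
(A_1)&q\le2,\ \frac1u+\frac1q\ge1:&\alpha=0,&\sigma=v\wedge2;\\[2pt]
(A_2)&u>2,\ \frac1u+\frac1q<1:&\alpha=n(1-\frac1u-\frac1q)>0,&\sigma=u;\\[2pt]
(A_3)&u\le2<q:&\alpha=n(\frac12-\frac1q)>0,&\sigma=v\wedge2;\\[6pt]
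(B_1)&q\ge2,\ \frac1u+\frac1q\le1:&\beta=0,&\tau=v\vee2;\\[2pt]
(B_2)&u<2,\ \frac1u+\frac1q>1:&\beta=n(1-\frac1u-\frac1q)<0,&\tau=u;\\[2pt]
(B_3)&q<2\le u:&\beta=n(\frac12-\frac1q)<0,&\tau=v\vee2.
\end{array}
\]

\subsection{Sufficiency}
By \eqref{disc}, \eqref{holder} and \eqref{factor}, the upper bounds for the embedding norms in Theorem \ref{thmFw} follow from the next proposition.

\begin{proposition}\label{suffF}
Let $0<q,u,v\le\infty$ and $f\in\Sch'$. Then
\begin{align}
\|f\|_{F_{u,v}}&\lesssim\|2^{j\alpha}a_{m,j}\|_{\ell^u_m\ell^\sigma_j},\label{F1}\\
\|2^{j\beta}a_{m,j}\|_{\ell^u_m\ell^\tau_j}&\lesssim\|f\|_{F_{u,v}}.\label{F2}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Proof of \eqref{F1}.} Put $b_{m,j}=2^{j\alpha}a_{m,j}$. By \eqref{block1},
\begin{equation}\label{use}
\|g_m\Delta_jf\|_{L^t}\lesssim2^{j(\alpha(t,q)-\alpha)}b^*_{m,j}.
\end{equation}
Since \eqref{star} is bounded, it suffices to show that
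\begin{equation}\label{goal}
\|\{\Delta_jf\}\|_{X_m}\lesssim\|b^*_{m,j}\|_{\ell^\sigma_j}.
\end{equation}

\textbf{(i) Classes $(A_1)$ and $(A_3)$.} Take $t=u\vee2$. Then $\alpha(t,q)=\alpha$ and $\sigma\le t\wedge v$. By the inequalities of H\"older and Minkowski,
\[
\|\{\Delta_jf\}\|_{X_m}\le\|\{\Delta_jf\}\|_{L^t(Q_m;\ell^\sigma)}\le\big\|\|g_m\Delta_jf\|_{L^t}\big\|_{\ell^\sigma_j}.
\]
Now \eqref{use} gives \eqref{goal}.

\textbf{(ii) Class $(A_2)$.} Choose $t\in(2,u)$ with $1/t+1/q<1$. Then \eqref{use} reads
\[
2^{jn(1/t-1/u)}\|g_m\Delta_jf\|_{L^t}\lesssim b^*_{m,j}.
\]
If $u<\infty$, Lemma \ref{JF} with $h_j=g_m\Delta_jf$ gives \eqref{goal}. If $v<u=\infty$, we also require $t\ge v$. For a dyadic cube $Q\subset Q_m$ of side $2^{-J}$, H\"older's inequality gives
\[
\frac1{|Q|}\int_Q\sum_{j\ge J}|\Delta_jf|^v
\lesssim\sum_{j\ge J}\big(2^{(J-j)n/t}b^*_{m,j}\big)^v\lesssim\sup_j(b^*_{m,j})^v.
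\]
If $u=v=\infty$, use \eqref{use} with $t=\infty$ instead.

\medskip
\textbf{Proof of \eqref{F2}.}

\textbf{(i) Classes $(B_1)$ and $(B_3)$.} Take $t=u\wedge2$. Then $\beta(t,q)=\beta$ and $1\le t\le\tau$. Put $G(x)=\|\Delta_jf(x)\|_{\ell^\tau_j}$. By \eqref{block2} and Minkowski's inequality,
\[
\|2^{j\beta}a_{m,j}\|_{\ell^\tau_j}\lesssim\|\chi_mG\|_{L^t}\lesssim\sum_l\la m-l\ra^{-L}\|G\|_{L^t(Q_l)}.
\]
We bound $\|G\|_{L^t(Q_l)}$ by $\|G\|_{L^u(Q_l)}$ if $u<\infty$, and by $\|G\|_{L^\tau(Q_l)}$ if $u=\infty$. In either case the $\ell^u_l$ norm of this bound is at most $\|f\|_{F_{u,\tau}}$. Since $v\le\tau$, this is $\lesssim\|f\|_{F_{u,v}}$.

\textbf{(ii) Class $(B_2)$.} Choose $t\in(u,2)$ with $1/t+1/q>1$. Then $\beta-\beta(t,q)=n(1/t-1/u)$. By \eqref{block2} and Lemma \ref{JF},
\[
\|2^{j\beta}a_{m,j}\|_{\ell^u_j}
\lesssim\big\|2^{jn(1/t-1/u)}\|\chi_m\Delta_jf\|_{L^t}\big\|_{\ell^u_j}
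\lesssim\|\{\chi_m\Delta_jf\}\|_{L^u(\ell^v)}.
\]
Raise this to the power $u$, sum in $m$, and use $\sum_m|\chi_m|^u\lesssim1$.
\end{proof}

\subsection{Necessity}
Put $\sigma_0=v$ in class $(A_1)$ and $\sigma_0=\sigma$ otherwise. Put $\tau_0=v$ in class $(B_1)$ and $\tau_0=\tau$ otherwise. Since $q\le2$ in $(A_1)$ and $q\ge2$ in $(B_1)$, we always have
\begin{equation}\label{same}
r(q,\sigma_0)=r(q,\sigma),\qquad r(\tau_0,q)=r(\tau,q).
\end{equation}

\begin{proposition}\label{extremal}
Let $d=\{d_j\}_{j\in\N}$ be nonnegative and finitely supported. For each of the following statements there are $P_j\in\mathcal P_j$, with $P_j=0$ whenever $d_j=0$, that satisfy it:
\begin{enumerate}
\item $2^{j\alpha}\|\widehat{P_j}\|_{\ell^q}\lesssim d_j$ for all $j$, and $\|\{P_j\}\|_{X_0}\gtrsim\|d\|_{\ell^{\sigma_0}}$;
\item $2^{j\beta}\|\widehat{P_j}\|_{\ell^q}\gtrsim d_j$ for all $j$, and $\|\{P_j\}\|_{X_0}\lesssim\|d\|_{\ell^{\tau_0}}$.
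\end{enumerate}
The constants do not depend on $d$.
\end{proposition}

\begin{proof}
We may assume $d\neq0$.

\textbf{(i) Classes $(A_1)$ and $(B_1)$.} Take $P_j=d_jE_j$. Then $\|\widehat{P_j}\|_{\ell^q}=d_j$ and $\|\{P_j\}\|_{X_0}=\|d\|_{\ell^v}$.

\textbf{(ii) Classes $(A_2)$ and $(B_2)$.} Take $P_j=d_j2^{jn/u}\Pi_{j,N_j}$. By Lemma \ref{poly}(1),
\[
2^{jn(1-1/u-1/q)}\|\widehat{P_j}\|_{\ell^q}\sim d_j.
\]
By Lemma \ref{poly}(4), $|P_j|\gtrsim d_j2^{jn/u}$ on $I_j=[0,2^{-j})^n$. If $u<\infty$, integrate over the disjoint sets $I_j\setminus I_{j+1}$. If $u=\infty$, test on the cubes $I_j$. In both cases $\|\{P_j\}\|_{X_0}\gtrsim\|d\|_{\ell^u}$, which proves (1) in $(A_2)$.

In $(B_2)$, take $t=u/2$. Lemma \ref{poly}(2) gives $\|gP_j\|_{L^t}\lesssim d_j2^{jn(1/u-1/t)}$. By Lemma \ref{JF},
\[
\|\{P_j\}\|_{X_0}\le\|\{gP_j\}\|_{L^u(\ell^v)}\lesssim\|d\|_{\ell^u}.
\]

\textbf{(iii) Class $(A_3)$ with $v\le2$, and class $(B_3)$ with $v\ge2$.} Take $P_j=d_j\Pi_{j,1}$. Then $2^{jn(1/2-1/q)}\|\widehat{P_j}\|_{\ell^q}\sim d_j$. The function $G(x)=\|P_j(x)\|_{\ell^v_j}$ satisfies $G\lesssim\|d\|_{\ell^v}$ everywhere, which proves (2).

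For (1), Lemma \ref{poly}(2) gives $\int_{Q_0}G^v\gtrsim\|d\|_{\ell^v}^v$. Together with the pointwise upper bound, this shows that $G\gtrsim\|d\|_{\ell^v}$ on a subset of $Q_0$ of measure $\gtrsim1$. Hence $\|G\|_{L^u(Q_0)}\gtrsim\|d\|_{\ell^v}$.

\textbf{(iv) Class $(A_3)$ with $v>2$.} Here $\sigma_0=2$, and we normalize $\|d\|_{\ell^2}=1$. Since $\sum_jN_j^{-n}<\infty$, there is $\delta=\delta(n)>0$ such that $\sum_j(\delta^2\wedge N_j^{-n})\le1/2$. If some $d_j\ge\delta$, take $P_j=d_j\Pi_{j,1}$ for this one index and let the other polynomials be zero.

Otherwise the set $I=\{j:d_j^2\ge N_j^{-n}\}$ satisfies $\sum_{j\in I}d_j^2\ge1/2$. For $j\in I$, choose a power of two $R_j\in[1,N_j]$ with $R_j^{-n}\sim d_j^2$, and put
\[
P_j=\Pi_{j,R_j}(\cdot+y_j),
\]
where the $y_j$ are independent and uniformly distributed in $Q_0$. Put $P_j=0$ for $j\notin I$. Lemma \ref{poly}(1) gives $2^{j\alpha}\|\widehat{P_j}\|_{\ell^q}\lesssim d_j$ for every choice of the $y_j$. By Lemma \ref{poly}(2), periodicity and independence,
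\[
\E\,\big|\{x\in Q_0:\max_j|P_j(x)|\ge c\}\big|
\ge1-\prod_{j\in I}(1-cR_j^{-n})
\ge1-\exp\Big(-c\sum_{j\in I}R_j^{-n}\Big)\gtrsim1.
\]
For some choice of the $y_j$ we therefore have $\|\{P_j\}\|_{X_0}\ge\|\max_j|P_j|\|_{L^u(Q_0)}\gtrsim1$.

\textbf{(v) Class $(B_3)$ with $v<2$.} Here $\tau_0=2$, and again we normalize $\|d\|_{\ell^2}=1$. For each $j$ with $d_j>0$, choose a power of two $R_j\in[1,N_j]$ with $R_j^{-n}\sim d_j^2\vee N_j^{-n}$. Put $P_j=\Pi_{j,R_j}(\cdot+y_j)$, with $y_j$ as in (iv). Then
\[
2^{j\beta}\|\widehat{P_j}\|_{\ell^q}\gtrsim d_j,\qquad\sum_jR_j^{-n}\lesssim1.
\]
If $u=\infty$, Lemma \ref{poly}(3) shows that every dyadic cube $Q\subset Q_0$ of side $2^{-J}$ satisfies
\[
\frac1{|Q|}\int_Q\sum_{j\ge J}|P_j|^v\lesssim\sum_jR_j^{-n}+\sum_{j\ge J}2^{(J-j)n}\lesssim1,
\]
as required.

If $u<\infty$, fix $x$. The random variables $Y_j=|P_j(x)|^v$ are independent and uniformly bounded, and $\E Y_j\lesssim R_j^{-n}$. Consequently
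\[
\E\Big(\sum_jY_j\Big)^{u/v}\lesssim\E\exp\Big(\sum_jY_j\Big)\le\prod_j(1+C\,\E Y_j)\lesssim1.
\]
Integrating over $x\in Q_0$, we find a choice of the $y_j$ with $\|\{P_j\}\|_{X_0}\lesssim1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmFw}]
Let $b=\{b_{m,j}\}$ be nonnegative and finitely supported. For each $m$, apply Proposition \ref{extremal}(1) with $d_j=\lambda_{m,j}b_{m,j}$. The resulting polynomials satisfy $\omega_{m,j}\|\widehat{P_{m,j}}\|_{\ell^q}\lesssim b_{m,j}$. By \eqref{tW} and \eqref{tF},
\[
\|\lambda b\|_{\ell^u_m\ell^{\sigma_0}_j}\lesssim\|W^\omega_{p,q}\emb F_{u,v}\|\,\|b\|_{\ell^p_m\ell^q_j}.
\]
Next apply Proposition \ref{extremal}(2) with $d_j=b_{m,j}$. This time $\omega_{m,j}\|\widehat{P_{m,j}}\|_{\ell^q}\gtrsim\mu_{m,j}b_{m,j}$, so
\[
\|\mu b\|_{\ell^p_m\ell^q_j}\lesssim\|F_{u,v}\emb W^\omega_{p,q}\|\,\|b\|_{\ell^u_m\ell^{\tau_0}_j}.
\]
The lower bounds for the embedding norms now follow from \eqref{holder} and \eqref{same}.
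\end{proof}

\begin{proof}[Proof of Theorem \ref{thmF}]
By Theorem \ref{thmFw}, $W^s_{p,q}\subset F_{u,v}$ exactly when $p\le u$ and either $s>\alpha$, or $s=\alpha$ and $q\le\sigma$. The condition $q\le\sigma$ means $q\le v$ in $(A_1)$ and $q\le u$ in $(A_2)$. In $(A_3)$ it fails, and so does $q\le u$. This proves (1).

For (2), the critical condition is $\tau\le q$. It means $v\le q$ in $(B_1)$ and $u\le q$ in $(B_2)$. In $(B_3)$ it fails, and so does $u\le q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corlog}]
We have $\lambda_{m,j}\sim(1+j)^{-\gamma}$ in (1) and $\mu_{m,j}\sim(1+j)^\gamma$ in (2). Failure at $\gamma=0$ means that the summability exponent $r$ for the variable $j$ in Theorem \ref{thmBw} or \ref{thmFw} is finite. The criteria then become $\gamma>1/r$ and $\gamma<-1/r$, respectively.
\end{proof}

\section{Inclusion relations between $M^s_{p,q}$ and $F_{u,v}$}

It remains to prove Corollary \ref{cormod}. Write $\widetilde\alpha=\widetilde\alpha(u,q)$ and $\widetilde\beta=\widetilde\beta(u,q)$. From the definitions,
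\begin{equation}\label{agree}
\widetilde\alpha=\alpha\ \text{ if }u\ge2\text{ or }q\le u,\qquad
\widetilde\beta=\beta\ \text{ if }u\le2\text{ or }q\ge u.
\end{equation}

\subsection{Sufficiency}
By monotonicity in $p$, we may take $p=u$.

Consider (1). If $q\le u$, then $M^s_{u,q}\subset W^s_{u,q}$ by Minkowski's inequality, and Theorem \ref{thmF} applies. If $q>u$, the hypothesis is
\[
s>\widetilde\alpha=\alpha(u,u)+n(1/u-1/q).
\]
H\"older's inequality gives $M^s_{u,q}\subset M^{s_1}_{u,u}=W^{s_1}_{u,u}$ for some $s_1>\alpha(u,u)$. The last space lies in $F_{u,v}$ by Theorem \ref{thmF}.

Consider (2). If $q\ge u$, use Theorem \ref{thmF} and $W^s_{u,q}\subset M^s_{u,q}$. If $q<u$, the hypothesis is
\[
s<\widetilde\beta=\beta(u,u)+n(1/u-1/q).
\]
Then $F_{u,v}\subset W^{s_1}_{u,u}=M^{s_1}_{u,u}\subset M^s_{u,q}$ for some $s_1<\beta(u,u)$.

\subsection{Necessity}
A sum of $N$ sufficiently separated translates of $g$ has quasi-norm comparable to $N^{1/p}$ in $M^s_{p,q}$ and to $N^{1/u}$ in $F_{u,v}$. Hence $p\le u$ is necessary in (1), and $u\le p$ is necessary in (2).

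By \eqref{disj}, for any points $m(k)$,
\begin{equation}\label{modnorm}
\Big\|\sum_{k\in\Z^n}c_kM_kT_{m(k)}g\Big\|_{M^s_{p,q}}\sim\|\la k\ra^sc_k\|_{\ell^q}.
\end{equation}
In particular, \eqref{tW} holds with $M^s_{p,q}$ in place of $W^s_{p,q}$ when $P_{m,j}=0$ for all $m\ne0$. The necessity argument of Section 5, restricted to $m=0$, thus gives
\[
\{2^{j(\alpha-s)}\}\in\ell^{r(q,\sigma)}\quad\text{in (1)},\qquad
\{2^{j(s-\beta)}\}\in\ell^{r(\tau,q)}\quad\text{in (2)}.
\]
These are the conditions (a)--(c) of Theorem \ref{thmF}. This settles the cases listed in \eqref{agree}.

The remaining cases are $u<2\wedge q$ in (1) and $u>2\vee q$ in (2). Let $c$ be finitely supported in $\Gamma=\bigcup_j\Gamma_j$. Put $P_{m,j}(x)=c_me^{2\pi im\cdot x}$ if $m\in\Gamma_j$, and $P_{m,j}=0$ otherwise. By \eqref{tF} and \eqref{modnorm},
\[
\max_\varepsilon\|f_\varepsilon\|_{F_{u,v}}\sim\|c\|_{\ell^u},\qquad
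\|f_\varepsilon\|_{M^s_{p,q}}\sim\|\la k\ra^sc_k\|_{\ell^q}\quad\text{for every }\varepsilon.
\]
The inclusion in (1) therefore forces $\la\cdot\ra^{-s}\in\ell^{r(q,u)}(\Gamma)$, and that in (2) forces $\la\cdot\ra^{s}\in\ell^{r(u,q)}(\Gamma)$. In the present cases these exponents are finite, and $\#\Gamma_j\sim2^{jn}$. We conclude that $s>n(1/u-1/q)=\widetilde\alpha$ in (1), and that $s<n(1/u-1/q)=\widetilde\beta$ in (2). \qed

\end{document}
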